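\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}

\begin{document}

\title[Splitting Mapping Class Groups]{Splitting Mapping Class Groups of 4-Manifolds with $b^+\leq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the automorphism group of the intersection form of $2\CP\# n\CPb$ lifts to a subgroup of the smooth mapping class group whenever $n\leq 10$. Baraglia proved that there is no such lift for $n\geq 11$, so the bound is sharp. Our method combines Wall's diffeomorphisms with a simply connected complex of isotropic lines. As an application, we decide whether the Torelli extension splits for the standard smooth structure on every closed simply connected smoothable $4$-manifold with $b^+\leq 2$.
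\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, oriented, simply connected smooth $4$-manifold. Its mapping class group $M(X)=\pi_0\Diff^+(X)$ maps to the group $O(X)$ of automorphisms of the intersection form, and we denote the image by $\Gamma(X)$. In 1964, Wall \cite{W1} showed that $\Gamma(X)=O(X)$ for a large class of manifolds, which includes $2\CP\# n\CPb$ for every $n$. In the topological category much more is true: by the work of Freedman, Perron and Quinn, $O(X)$ is the whole mapping class group \cite{F,P,Q,G}. Ruberman \cite{R} discovered that the smooth Torelli group $T(X)$, defined by the extension
\begin{equation}\label{ext}
1\longrightarrow T(X)\longrightarrow M(X)\longrightarrow \Gamma(X)\longrightarrow 1,
\end{equation}
can be non-trivial. So it is natural to ask whether automorphisms can be realized in a way that respects composition up to isotopy. We say that $X$ \emph{splits} if \eqref{ext} does. Baraglia and Konno \cite{BK} proved that the $K3$ surface splits, using its Einstein metrics. Later Baraglia obtained the following result, the second half of which comes from Seiberg--Witten theory for families (see \cite{Ko} for a survey of that theory).

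\begin{theo}[\cite{B}]\label{baraglia}
Connected sums of copies of $\CP$ split. The manifold $2\CP\# n\CPb$ does not split if $n\geq 11$.
\end{theo}

This leaves open the range $n\leq 10$, where the obstruction disappears. To settle it one must either find a new obstruction, or produce isotopies for all the relations in the arithmetic group $O(2,n;\Z)$. We do the latter.

\begin{theo}\label{main}
Let $X$ be $2\CP\# n\CPb$ with $n\leq 10$, or $(S^2\times S^2)\#(S^2\times S^2)$. Then there is a homomorphism $O(X)\to M(X)$ which is a right inverse to the action on homology.
\end{theo}

By the theorems of Donaldson and Freedman \cite{D,F}, any $X$ with $b^+\leq 2$ is homeomorphic to $p\CP\# n\CPb$ or to $\#^p(S^2\times S^2)$ for some $p\leq 2$. We call these manifolds \emph{standard}. For them we get a complete answer.

\begin{theo}\label{class}
A standard manifold with $b^+\leq 2$ splits if and only if it is not $2\CP\# n\CPb$ with $n\geq 11$.
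\end{theo}

Since the map $B\Diff^+(X)\to BM(X)$ is $2$-connected, Theorem \ref{main} also gives an existence result for families.

\begin{cor}\label{bundles}
Let $X$ be as in Theorem \ref{main} and let $C$ be a closed surface. Every homomorphism $\pi_1(C)\to O(X)$ is the monodromy of a smooth $X$-bundle over $C$.
\end{cor}

\begin{rem}
The case $b^+=1$ of Theorem \ref{class} amounts to checking Coxeter relations, and may be familiar to experts. For $b^+=2$ we follow the well known method of reading relations off a simply connected complex \cite{HT,Br}. Complexes of isotropic vectors of large Witt index were studied by Charney \cite{C}. Here the Witt index is only two, so we have to add square $2$-cells. The bound $n\leq 10$ enters through a covering radius estimate for these cells, and through Wall's generators for $O(1,n-1;\Z)$.
\end{rem}

In Section \ref{surgery}, we review Wall's construction and show that it lifts the stabilizer of an isotropic line. Section \ref{rational} treats the manifolds with $b^+\leq 1$. In Section \ref{complex} we define the complex and prove that it is simply connected. Theorems \ref{main} and \ref{class} are proved in Section \ref{proof}. Two examples are discussed in Section \ref{examples}.

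\section{Surgery and diffeomorphisms}\label{surgery}

All diffeomorphisms of $4$-manifolds preserve orientation. A \emph{framed circle} in $V$ is an embedding $c:S^1\times D^3\to V$. Surgery on $c$ replaces its image with $D^2\times S^2$. The result $N=V_c$ contains the sphere $S=0\times S^2$, and we write $V=N_S$ for the reverse operation. A sphere on which we do surgery always comes with such a tubular neighborhood, defined up to the orientation preserving elements of $O(2)\times O(3)$, and diffeomorphisms of pairs are required to respect it. Thus a diffeomorphism $g:(N,S)\to(N',S')$ descends to $\bar g:N_S\to N'_{S'}$.

Suppose that $V$ is simply connected, and let $e=[S]$. Then $H_2(V)=e^\perp/\Z e$. If $v\in e^\perp$ has even square, the formula
$$E(e,v)x=x+(x\cdot e)v-(x\cdot v)e-\tfrac12 (v\cdot v)(x\cdot e)e$$
defines an element of $O(N)$ that depends only on $v$ modulo $e$. We shall use the following facts from \cite{W1}.

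\begin{enumerate}
\item Any two circles in $V$ are isotopic, and a circle has two framings up to homotopy. If $V$ is not spin, the two framed circles are isotopic. If $V$ is spin, exactly one of them gives a spin manifold after surgery.
\item By isotopy extension, a loop of framed circles based at $c$ gives a diffeomorphism $g$ of $(N,S)$ such that $\bar g$ is isotopic to the identity. If the loop sweeps out the class $v\in H_2(V)$, then $g_*=E(e,v)$, with a suitable sign convention. Every class of even square is swept out by some loop.
\end{enumerate}

\noindent These constructions can be carried out in any simply connected open set, for example in the complement of another circle. We also need a theorem of Kosanovi\'c, which builds on the work of Dax.

\begin{theo}[\cite{K}]\label{dax}
If $V$ is a closed simply connected $4$-manifold, then $\pi_1\Emb(S^1,V)\cong H_2(V)$.
\end{theo}

The map which sends a loop of circles to the class it sweeps out is onto by general position. As $H_2(V)$ is finitely generated, Theorem \ref{dax} shows that this map is an isomorphism.

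Now let $G\subset M(V)$ be a subgroup that maps isomorphically onto $O(V)$. A \emph{$G$-structure} on a manifold $V'$ is a diffeomorphism $V'\to V$, up to isotopy and composition with elements of $G$. Every isometry between the homology groups of two manifolds with $G$-structures is induced by exactly one isotopy class of structure preserving diffeomorphisms.

\begin{lemm}\label{lift}
Let $r\in\{1,2\}$. Suppose that $N$ and $N'$ each contain $r$ disjoint spheres, $S_i$ and $S_i'$, and that the two manifolds obtained by surgery on all of these spheres carry $G$-structures. Let $\varphi:H_2(N)\to H_2(N')$ be an isometry with $\varphi[S_i]=\pm[S'_i]$.
\begin{enumerate}
\item[(a)] There is a diffeomorphism $g:N\to N'$ which takes $S_i$ to $S_i'$ and induces $\varphi$, such that $\bar g$ preserves the $G$-structures.
\item[(b)] If $r=1$, any two such diffeomorphisms are isotopic as maps $N\to N'$.
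\end{enumerate}
\end{lemm}

\begin{proof}
(a) Put $e_i=[S_i]$. Reflecting both factors of $D^2\times S^2$ if necessary, we may assume $\varphi e_i=[S_i']$. Choose a structure preserving $\bar g$ which induces the isometry determined by $\varphi$. By (1), we can isotope it so that it matches the framed circles. Indeed, in the spin case the framing of the $i$th circle is determined by the parity of the lattice obtained by surgery on that circle alone, and $\varphi$ preserves this parity.

It remains to realize an automorphism $\varphi$ of $H_2(N)$ which is the identity on $I=\langle e_1,\dots,e_r\rangle$ and on $I^\perp/I$. Choose classes $f_i$ with $f_i\cdot e_j=\delta_{ij}$. The class $v=\varphi f_1-f_1$ lies in $I^\perp$ and satisfies $v\cdot v=-2f_1\cdot v$. Hence $v$ has even square and $E(e_1,v)f_1=\varphi f_1$. We realize $E(e_1,v)$ by (2). If $r=2$ we do this in $N_{S_1}\setminus S_2$, which is simply connected and carries $v$ because $v\cdot e_2=0$. So we may assume $\varphi f_1=f_1$. If $r=2$, repeat the argument with $v'=\varphi f_2-f_2$. Since $v'\cdot f_1=0$, this does not move $f_1$. Now $\varphi$ fixes all $e_i$ and $f_i$ and is trivial on $I^\perp/I$, so it is the identity.

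(b) We may assume that $g$ is a diffeomorphism of $(N,S)$ acting trivially on homology, and that $\bar g$ is isotopic to the identity of $V$. On $D^2\times S^2$ it is given by an element of $SO(2)\times SO(3)$, so after an isotopy it is the identity there. An isotopy from the identity to $\bar g$ moves $c$ along a loop $\ell$ of framed circles. By the fibration $\Diff^+(V)\to\Emb(S^1\times D^3,V)$, the homotopy class of $\ell$ determines $g$ up to isotopy.

By (2), the class swept out by $\ell$ is zero. Theorem \ref{dax} then allows us to homotope $\ell$ into the space of framings of a fixed circle. This space is homotopy equivalent to $\mathrm{Map}(S^1,SO(3))$, and its fundamental group $\Z/2$ is generated by a full rotation of $D^3$. The corresponding diffeomorphism is the twist along $S^1\times S^2$ defined by rotating $S^2$. This rotation extends over $D^2\times S^2$, so the twist is isotopic to the identity of $N$.
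\end{proof}

Taking $N'=N$ and $r=1$, we obtain a subgroup of $M(N)$ which maps isomorphically onto the stabilizer of $\pm e$ in $O(N)$.

\section{Rational surfaces}\label{rational}

Recall that an embedded sphere $\Sigma$ of square $-1$ or $-2$ determines an involution $\tau_\Sigma$ in the mapping class group. It is supported near $\Sigma$, depends only on the unoriented isotopy class of $\Sigma$, and induces the reflection in $[\Sigma]$. In the first case it is complex conjugation on a $\CPb$ summand, and in the second it is the Dehn twist. The twists along two $(-2)$-spheres which meet transversely in one point satisfy the braid relation. The twist along the antidiagonal of $S^2\times S^2$ is isotopic to the exchange of the factors. See \cite{S} for these facts about Dehn twists.

Let $V_0=k\CPb$ be the blow-up of $S^4$ at the centers of $k\geq 0$ disjoint coordinate balls, and let $E_1,\dots,E_k$ be the exceptional classes. Consider the diffeomorphisms of $S^4$ which are isotopic to the identity and permute these balls by unitary or antiunitary maps. They define a subgroup $G_0\subset M(V_0)$, which maps onto the group $O(V_0)$ of signed permutations. An element of the kernel is the monodromy of a loop in the space of $k$ ordered points of $S^4$, each with a positive complex structure on its tangent space. This space is simply connected, so $G_0\cong O(V_0)$. This recovers the first half of Theorem \ref{baraglia}.

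The group $G_0$ contains $\tau_\Sigma$ for each exceptional sphere $\Sigma$. If $k\geq 2$, it also contains the Dehn twist along a sphere $\Sigma_0$ in the class $E_1-E_2$. To see this, blow up $\mathbb C^2$ along the ideal $(x^2-s,y)$. As $s$ varies we get a Lefschetz fibration with one critical point, given locally by $yz=x^2-s$, and its monodromy exchanges the two blown-up points.

A diffeomorphism $h$ of a simply connected manifold $B$ gives a mapping class $h\#\mathrm{id}$ of $B\# V_0$, and this defines a homomorphism $M(B)\to M(B\# V_0)$. The only possible ambiguity is the twist along the neck. It is trivial on the side of $V_0$, because the blown-up points can be placed on the fixed plane of a rotation of $D^4$.

Let $B$ be an $S^2$-bundle over $S^2$ with structure group $SO(3)$. Let $F$ be a fiber, with the tubular neighborhood given by a trivialization over a round disk. Trivialize $B$ over the complementary disk and extend the clutching function linearly over $S^1\times D^3$. This gives a diffeomorphism
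$$\psi_F:B_F\longrightarrow\partial(D^2\times D^3)=S^4.$$
Different choices change $\psi_F$ by isotopies and rotations of $S^4$. So its isotopy class is well defined, and it is preserved by linear bundle maps that cover isometries of the base.

From now on, $V=B\#V_0$, where $B=S^2\times S^2$, or $B$ is the twisted bundle and $k=0$. The map $\psi_F$ gives a $G_0$-structure on $V_F$. By Lemma \ref{lift}, the stabilizer of $\pm e=\pm[F]$ lifts to a subgroup $P\subset M(V)$. If $B=S^2\times S^2$, let $t\in M(V)$ be induced by the exchange of the factors. If $B$ is twisted, let $t=\tau_\Sigma$ for the section $\Sigma$ of square $-1$. In both cases $t$ exchanges the two isotropic lines of $H_2(B)$.

\begin{prop}\label{base}
The subgroup $G\subset M(V)$ generated by $P$ and $t$ maps isomorphically onto $\Gamma(V)$. If $k\leq 8$, then $\Gamma(V)=O(V)$.
\end{prop}

\begin{proof}
We have $t^2=1$. The elements of $P$ lying over $O(V_0)$ can be represented by diffeomorphisms supported in the summand $V_0$, so they commute with $t$. Complex conjugation on $B$ is a bundle map preserving $F$. It gives the element of $P$ which is $-1$ on $H_2(B)$ and $1$ on $H_2(V_0)$, and it also commutes with $t$. So the element of $P$ over $-1$ is a central involution of $G$. This finishes the case $k=0$, where $O(V)\cong(\Z/2)^2$.

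Let $k\geq 1$ and $f=t_*e$. Put $\rho=e-E_1$ if $k=1$, and $\rho=e-E_1-E_2$ otherwise. The vectors
$$f-e,\quad \rho,\quad E_1-E_2,\ \dots,\ E_{k-1}-E_k,\quad E_k$$
are linearly independent and have non-negative pairwise products. Hence their reflections are Coxeter generators of the group $W$ which they generate. Under the diffeomorphism $V\cong\CP\#(k+1)\CPb$ these are the usual simple roots. It is known that $\Gamma(V)=\{\pm1\}\times W$ for all $k$ \cite{FM,LL}, and that this is all of $O(V)$ for $k\leq 8$ \cite{W1,W2}.

We lift the first reflection to $t$ and the others to $P$. The latter, together with $-1$, generate $P$: they generate $O(V_0)$ and all $E(e,v)$ with $v\in H_2(V_0)$ of even square. The Coxeter relations not involving $t$ hold in $P$, and we have checked the commutation relations for $t$. Only the relation between $t$ and the lift $\sigma$ of the reflection in $\rho$ remains.

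Suppose $k\geq 2$. Tube $\Sigma_0$ to a fiber $F'$ close to $F$, along an arc missing $F$ and the antidiagonal. The resulting $(-2)$-sphere $\Sigma$ is disjoint from $F$ and meets the antidiagonal once. In $V_F$ the sphere $F'$ bounds a $3$-ball, which we may take disjoint from $\Sigma_0$ and the interior of the arc. Thus $\Sigma$ is isotopic to $\Sigma_0$ in $V_F$, and therefore $\tau_\Sigma\in P$. It satisfies the braid relation with $t$. Since $\sigma$ is conjugate to $\tau_\Sigma$ by a lift of an element of $O(V_0)$, we get $(t\sigma)^3=1$.

Suppose $k=1$. Place the blown-up point on the diagonal. The exchange of the factors lifts to $V$, and the lift represents $t$ because $U(2)$ is connected. Let $\Sigma$ be the proper transform of the fiber through this point. That fiber is unknotted in $B_F=S^4$, so $\Sigma$ becomes a projective line in $V_F=\CPb$. Hence $\tau_\Sigma\in P$, which means that $\tau_\Sigma=\sigma$. The spheres $\Sigma$ and $t(\Sigma)$ are disjoint, so $(t\sigma)^4=1$.
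\end{proof}

\section{The complex of isotropic lines}\label{complex}

Let $U$ be the even unimodular lattice of signature $(1,1)$. In this section $L$ is one of the lattices
$$\Lambda_k=U\oplus U\oplus\langle-1\rangle^k\quad(0\leq k\leq 8),\qquad \Lambda'=\langle1\rangle^2\oplus\langle-1\rangle^2,$$
and we set $k=0$ in the last case. A \emph{frame} is an orthogonal decomposition $L=L_1\oplus L_2\oplus L_0$ in which $L_0\cong\langle-1\rangle^k$ and $L_1,L_2$ have signature $(1,1)$. If $L=\Lambda_k$, we also require $L_1\cong L_2\cong U$. Each of $L_1$ and $L_2$ contains exactly two isotropic lines. We name a line by either of its primitive vectors.

Define a $2$-complex $K(L)$ as follows.
\begin{itemize}
\item The vertices are the isotropic lines of $L_1$ and $L_2$, for all frames.
\item Two vertices span an edge if some frame has one of them in $L_1$ and the other in $L_2$.
\item For each edge $\{x,y\}$ there are triangles $\{x,y,x\pm y\}$.
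\item For each frame there is a square filling its four edges.
\end{itemize}
The sides of the triangles are edges, by the next lemma applied to $L_1\oplus L_2$.

\begin{lemm}\label{edges}
If $k\leq 7$, every basis $x,y$ of a primitive isotropic sublattice of rank two is an edge, and every isotropic line is a vertex.
\end{lemm}

\begin{proof}
Choose $x',y'$ dual to $x,y$. Adding a multiple of $x$ to $y'$, we can arrange $x'\cdot y'=0$. Put $L_1=\langle x,x'\rangle$ and $L_2=\langle y,y'\rangle$. Their complement $L_0$ is definite and unimodular of rank at most $7$, so it is diagonal. If $k\geq 1$ and $x'$ has odd square, add to $x'$ a vector of square $-1$ from $L_0$. The new complement is again diagonal, and we treat $y'$ in the same way. This gives a frame. Finally, every primitive isotropic $x$ is part of such a basis, because the indefinite unimodular lattice $x^\perp/\Z x$ has an isotropic vector.
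\end{proof}

\begin{prop}\label{sc}
The complex $K(L)$ is connected and simply connected.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the Farey complex, whose vertices are the lines in $\Z^2$ and whose edges are the bases. With its triangles filled in, it is contractible. Identify $\Lambda_0$ with $\Z^2\otimes\Z^2$. The primitive isotropic vectors are the tensors $a\otimes b$ of primitive vectors, and two of them are orthogonal exactly when they share a factor. So $K(\Lambda_0)$ has the same $1$-skeleton as $\mathcal F\times\mathcal F$ and contains all of its $2$-cells. This settles the case $L=\Lambda_0$.

For the other lattices we fix a vector $u$ and call $|x\cdot u|$ the \emph{height} of a vertex $x$. If $L=\Lambda_k$, let $u$ generate the last summand $\langle-1\rangle$. By Lemma \ref{edges}, the vertices and edges of height zero form the $1$-skeleton of $K(\Lambda_{k-1})$, which is simply connected by induction. If $L=\Lambda'$, let $u$ be a primitive isotropic vector which is not characteristic. Then the vertices and edges of height zero lie in the two isotropic planes through $u$, and they span a wedge of two copies of $\mathcal F$. In both cases it is enough to push every vertex and every loop down to height zero.

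Let $x$ be a vertex with $x\cdot u=b>0$, and put $\bar L=x^\perp/\Z x$. A frame with $x\in L_1$ induces a decomposition $\bar L=L_2\oplus L_0$.

\medskip
\noindent\emph{Claim.} Among the frames which induce a given decomposition of $\bar L$, there is one whose three vertices other than $x$ have height less than $b$.
\medskip

Write $L_1=\langle x,x'\rangle$ with $x\cdot x'=1$, and $u=u_1+v$ with $u_1\in L_1$ and $v\in L_1^\perp\cong\bar L$. Replacing $x'$ by $x'+\lambda$, where $\lambda\in L_1^\perp$, replaces $v$ by $v-b\lambda$. The result is again a frame, provided that $\lambda$ has even square when $L=\Lambda_k$. Let $z$ be the second isotropic line of $L_1$, with $d=x\cdot z\in\{1,2\}$. Then
\begin{equation}\label{height}
u\cdot u=\frac{2b}{d}\,(z\cdot u)+v\cdot v.
\end{equation}

Suppose $L=\Lambda_k$, so that $d=1$. Write $v=\alpha y+\beta y'+w$, where $y,y'$ is a hyperbolic basis of $L_2$ and $w\in L_0$. Every point of $\mathbb R^k$ is within squared distance $\max(1,k/4)\leq 2$ of an integer point with even coordinate sum. Indeed, round all coordinates, and if the sum is odd, round the worst one the other way. If the largest rounding error was $s\leq 1/2$, the squared distance is at most $(1-s)^2+(k-1)s^2$. Therefore we can arrange
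$$0\leq\alpha,\beta\leq b-1,\qquad 0\leq -w\cdot w\leq 2b^2.$$
The vertices $y$ and $y'$ now have heights $\beta$ and $\alpha$. By \eqref{height},
$$2b\,(z\cdot u)=-w\cdot w-2\alpha\beta-1.$$
The right hand side lies between $-2(b-1)^2-1$ and $2b^2-1$. Hence $|z\cdot u|<b$.

Suppose $L=\Lambda'$. Equation \eqref{height} gives $|z\cdot u|\leq|v\cdot v|/b$. Use a hyperbolic basis of $L_2$ if it is even, and a diagonal basis if it is odd. We can arrange that both coordinates $s,s'$ of $v$ have absolute value at most $b/2$. Then $|z\cdot u|\leq b/2$. The isotropic lines of $L_2$ have heights $|s|,|s'|$ in the even case and $|s\pm s'|$ in the odd case. So we are done unless $L_2$ is odd and $|s|=|s'|=b/2$. In that event $v\cdot v=0$, so $z\cdot u=0$ and $u_1=(b/d)z$. As $u$ is primitive, $b=2$. But then $u_1$ and $v$ are characteristic in $L_1$ and $L_2$, contrary to the choice of $u$. This proves the claim.

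The claim gives $x$ a lower neighbor, so $K(L)$ is connected. Next we show that a path $y_0,x,y_1$ whose ends are lower than $x$ is homotopic to a path of lower vertices. The images of $y_0$ and $y_1$ in $\bar L$ can be joined by a sequence of lines in which any two consecutive terms are the isotropic lines of $L_2$, for some decomposition $\bar L=L_2\oplus L_0$ as above. For $\Lambda'$ this is clear. For $\Lambda_k$ it holds because, by Proposition \ref{base}, $O(\bar L)$ is generated by the stabilizer of one such line and the exchange $t_*$. For each consecutive pair, the claim gives a square at $x$ whose other vertices are lower. Two lower neighbors of $x$ with the same image in $\bar L$ are either equal or differ by $\pm x$, and in the second case they span a triangle with $x$. These squares and triangles provide the homotopy.

Finally, consider a loop of maximal height $b>0$. If it contains an edge $\{x,y\}$ with $x\cdot u=y\cdot u=b$, use a triangle to insert the vertex $x-y$ of height zero. After this, each vertex of height $b$ lies between two lower ones and can be removed by the previous paragraph. Induction on $b$ completes the proof.
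\end{proof}

\section{Main theorem}\label{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
The cases $n=0,1$ follow from Section \ref{rational} by reversing the orientation. In the remaining cases $X=B_1\#B_2\#V_0$, where $B_1,B_2$ are sphere bundles and $L=H_2(X)$ is one of the lattices of Section \ref{complex}. Namely, $L=\Lambda'$ for $n=2$, $L=\Lambda_{n-2}$ for $3\leq n\leq 10$, and $L=\Lambda_0$ in the spin case.

A \emph{marked manifold} is a manifold $N$ with an isometry $H_2(N)\to L$. For a vertex $x$ of $K(L)$, let $V$ be the manifold of Proposition \ref{base} with $H_2(V)\cong x^\perp/\Z x$, and let $G\cong O(V)$ be the group given there. A \emph{model over $x$} is a marked manifold $N$ with a sphere $S$ in the class $\pm x$ and a $G$-structure on $N_S$. By Lemma \ref{lift}, any two models over $x$ are related by a unique isotopy class of diffeomorphisms respecting these data. We call it \emph{canonical}. Canonical maps are closed under composition.

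A \emph{model over an edge} $\{x,y\}$ is a marked manifold $N$ with disjoint spheres $S,S'$ in the classes $\pm x,\pm y$ and a $G_0$-structure on $N_{S,S'}$. A frame containing the edge provides such a model, as a connected sum of two sphere bundles and $V_0$. Lemma \ref{lift} identifies the pair $(N_S,S')$ with $(V,F)$, uniquely up to $P$. Since $P\subset G$, this defines a $G$-structure on $N_S$. So $N$ is a model over $x$, and likewise over $y$.

Given models $A$ over $x$ and $A'$ over $y$, define the \emph{transport} along the edge to be the composite of the canonical maps $A\to N\to A'$. By Lemma \ref{lift}(a) with $r=2$, any two models over the edge are related by a diffeomorphism which is canonical over both $x$ and $y$. So the transport does not depend on $N$. Composing, we get a transport along every edge path, and reversing the path inverts it.

We claim that the transport around each $2$-cell is trivial. It is enough to make a single marked manifold into a model over all the edges of the cell, in such a way that the two edges at each vertex induce the same model over that vertex.

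\medskip
\noindent\emph{Squares.} Realize the frame by $N=B_1\#B_2\#V_0$. In the punctured bundle $B_i$, take the spheres $F_i$ and $t(F_i)$. Surgery on $F_i$ turns this summand into a ball by means of $\psi_{F_i}$. For $t(F_i)$ we use the identification obtained from this one by applying $t$. Choosing one sphere in each summand gives models over the four edges. At a vertex belonging to $B_1$, the surgered manifold is identified with $V=B_2\#V_0$. The two edges at this vertex induce the $G$-structures represented by the identity and by $t^{-1}$. These agree because $t\in G$. The vertices belonging to $B_2$ are treated in the same way.

\medskip
\noindent\emph{Triangles.} Write $S^3=D^3_-\cup D^3_+$. Choose orientation preserving M\"obius transformations $m_1,m_2,m_3$ which take $D^3_-$ to disjoint balls. Let $R_\theta$ be the rotation of $D^3_-$ through the angle $\theta$ about an axis, extended to $S^3$. For $\epsilon_i\in\{0,1\}$, the formula
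$$c_i(\theta,p)=(\theta,\,m_iR_{\epsilon_i\theta}(p))$$
defines a diffeomorphism of $Z=S^1\times S^3$. We also write $c_i$ for the framed circle obtained by restricting it to $S^1\times D^3_-$. The inverse diffeomorphism gives an identification
$$\psi_i:Z_{c_i}\longrightarrow (D^2\times S^2)\cup(S^1\times D^3_+)=S^4.$$
Let $N=Z_{c_1,c_2,c_3}\#V_0$, and let $S_1,S_2,S_3$ be the three spheres created by the surgeries. Parallel copies of them bound a three times punctured $S^3$, so their classes add up to zero. Surgery on any two of them gives $Z_{c_i}\#V_0$, which carries the $G_0$-structure $\psi_i\#\mathrm{id}$. In particular, $N$ is the connected sum of $V_0$ and two sphere bundles with fibers $S_1$ and $S_2$. The choice of $\epsilon_1,\epsilon_2$ makes each bundle trivial or twisted at will. So for a given triangle $\{x,y,x+y\}$, we can choose the $\epsilon_i$ and a marking with $[S_1]=x$ and $[S_2]=y$. Then $N$ is a model over all three edges.

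By symmetry it suffices to compare the two $G$-structures on $N_{S_1}=Z_{c_2,c_3}\#V_0$. After a M\"obius transformation of $S^3$, the balls $m_2(D^3_-)$ and $m_3(D^3_-)$ are centered at opposite poles. The M\"obius group of a ball is connected, so we may deform $m_2$ and $m_3$ until they take the center of $D^3_-$ to these poles. Both structures vary continuously during this deformation. Now $Z_{c_2,c_3}$ is a linear sphere bundle over
$$S^2=D^2\cup(S^1\times[0,1])\cup D^2.$$
The spheres $S_2$ and $S_3$ are fibers, and $\psi_3$ and $\psi_2$ are isotopic to the maps $\psi_{S_2}$ and $\psi_{S_3}$ of Section \ref{rational}. An isotopy through bundle maps carries $S_2$ to $S_3$, and hence $\psi_{S_2}$ to $\psi_{S_3}$. We can modify it away from the moving fiber so that it fixes the ball used for the connected sum with $V_0$. Therefore the two $G$-structures agree, and the claim follows.

\medskip
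By Proposition \ref{sc}, any two models $A,A'$ are now related by a well defined transport $T(A,A'):A\to A'$, which respects the markings. The group $O(L)$ acts on models by changing the marking, and $T(\gamma A,\gamma A')=T(A,A')$ by construction. Fix a model $A$ whose underlying marked manifold is $X$ with the identity marking, and put $s(\gamma)=T(\gamma A,A)\in M(X)$. Then $s(\gamma)$ induces $\gamma$, and
$$s(\gamma\gamma')=T(\gamma A,A)\circ T(\gamma\gamma'A,\gamma A)=s(\gamma)s(\gamma').$$
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{class}.}
The group $G_0$ settles the case $b^+=0$, and also $\CP$ after reversing the orientation. Proposition \ref{base} covers all other standard manifolds with $b^+=1$. For $b^+=2$, combine Theorems \ref{baraglia} and \ref{main}.
\hfill$\Box$

\section{Examples}\label{examples}

The first example is an application of Corollary \ref{bundles}. The second compares our bound with the gauge theoretic one.

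\begin{exam}
Let $X=2\CP\# n\CPb$ with $3\leq n\leq 10$, and let $H_1,H_2,E_1,\dots,E_n$ be the diagonal basis of $H_2(X)$. The classes $H_1$, $H_2$ and $E_1+E_2+E_3$ span a sublattice with quadratic form $x^2+y^2-3z^2$, which does not represent zero over $\mathbb Q$. A sufficiently deep congruence subgroup $\pi$ of its isometry group therefore acts freely and cocompactly on the hyperbolic plane of negative lines, preserving orientation. It also extends to $H_2(X)$ by the identity on the orthogonal complement. Corollary \ref{bundles} gives a smooth $X$-bundle over the closed surface $C=\mathbb H^2/\pi$ with this monodromy. Its bundle $H^+$ of maximal positive subspaces is isomorphic to $TC$, and so has non-zero Euler number.
\end{exam}

\begin{exam}
The estimate in the Claim of Section \ref{complex} applies to every vector $u$ of square $-1$ in $\Lambda_k$, as long as $k\leq 8$. It fails in $U\oplus U\oplus\langle-1\rangle^9$, the lattice of $2\CP\#11\CPb$. Take
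$$u=2x+2z+E_1+\dots+E_9,$$
where $x,z$ is a hyperbolic basis of $L_1$. Here $b=2$. Every allowed change of frame leaves the coordinates of $w$ odd and $\alpha,\beta$ even. If the two vertices in $L_2$ are lower than $x$, then $\alpha=\beta=0$, and \eqref{height} shows that the fourth vertex has height at least $2$.

This vector $u$ is characteristic. On $2\CP\# n\CPb$, a characteristic vector $c$ has a Seiberg--Witten moduli space of expected dimension $(c\cdot c+n-14)/4$. One parameter families detect the classes of dimension $-1$, which are those with $c\cdot c=10-n$. Such a class is orthogonal to a positive plane only when $n\geq 11$, and $u$ is the first example.
\end{exam}

\end{document}
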